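\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\fA}{f_{\mathcal{A}}}
\newcommand{\head}[1]{\par\vspace*{0.5pc}\noindent\textbf{#1}}

\title{A short proof for fully dynamic LCE queries in compressed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest common extension (LCE) query returns the number $\ell$ of characters for which a text $T$ reads the same from two given positions.
Nishimoto, I, Inenaga, Bannai and Takeda proved that the signature encoding of $T$ takes $O(\min(z\log N\log^* M,N))$ space, answers LCE queries in $O(\log N+\log\ell\log^* M)$ time, and allows $y$ consecutive characters to be inserted or deleted with $O(y+\log N\log^* M)$ dictionary operations.
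Here $N$ is the length of $T$, $z$ is the number of its LZ77 factors, and $M\ge 4N$ fits in a machine word.
We give a short proof of this result, for the same encoding and with the same deterministic worst-case bounds.
The known proofs assign a canonical sequence of symbols to every substring and then study that sequence.
Ours has no such object.
All three bounds follow from one lemma: of the nodes that meet an occurrence of a string, all but the first and last $O(\log^* M)$ of each level reappear over every other occurrence.
\end{abstract}

\section{Introduction}

Given two positions of a text $T$ of length $N$, a \emph{longest common extension (LCE)} query returns the number of characters for which the text reads the same from both.
Such queries are a basic step of many string algorithms~\cite{Gus}.
A suffix tree answers them in constant time, but it takes $\Theta(N)$ words, which is far more than a repetitive text needs.

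Nishimoto, I, Inenaga, Bannai and Takeda~\cite{NIIBT} gave the first LCE data structure that stays compressed while $T$ is edited.
It is deterministic, and its size is bounded in terms of the number $z$ of LZ77 factors of the current text.
It is built on the \emph{signature encoding} of Mehlhorn et al.~\cite{MSU}, which Alstrup et al.~\cite{ABR} had developed further.

Several related structures are known.
For a static text, I~\cite{I} obtained $O(z\log(N/z))$ space and $O(\log N)$ query time by recompression.
Duyster and Kociumaka~\cite{DK} analyze LCE queries on restricted recompression grammars.
For dynamic collections of strings, Gawrychowski et al.~\cite{GKKLS} gave an optimal randomized solution, and Kempa and Kociumaka~\cite{KK} gave a deterministic one that uses a length-balanced variant of the signature encoding.
The simplest dynamic structures are trees of Karp--Rabin fingerprints, due to Lipt\'ak et al.~\cite{LMN} and Kaneda et al.~\cite{KAI}.
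These can err, and their size is not bounded in terms of the current $z$, so they do not yield the result of~\cite{NIIBT}.

In this paper we give a short proof of that result, which consists of the two theorems below.
The integer $M$ fits in a machine word and satisfies $M\ge 4N$ at all times.
For an encoding of size $w$, we write
\[
\fA=\min\left\{\frac{\log\log M\,\log\log w}{\log\log\log M},\ \sqrt{\frac{\log w}{\log\log w}}\right\}
\]
for the cost of a dictionary operation.
In an update, $w$ is the larger of the sizes before and after it.
All bounds are deterministic and hold in the worst case.

\begin{theorem}[LCE queries; {\cite[Theorem 1]{NIIBT}}]\label{thm:lce}
A signature encoding $\G$ of $T$ has size $w=O(\min(z\log N\log^* M,N))$.
It answers an LCE query in $O(\log N+\log\ell\log^* M)$ time, where $\ell$ is the value returned.
\end{theorem}

\begin{theorem}[Updates; {\cite[Theorem 2]{NIIBT}}]\label{thm:update}
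After $O(w\fA)$ time of preprocessing, $\G$ can be maintained under insertion and deletion of a string of length $y$ at any position, in $O((y+\log N\log^* M)\fA)$ time per operation.
Inserting a copy of a substring of $T$ takes $O(\fA\log N\log^* M)$ time, whatever its length.
\end{theorem}

We add some remarks on the proof and its sources.
\begin{itemize}
\item The proof in~\cite{NIIBT} defines a \emph{common sequence} for every string, by way of two interleaved recursions, four families of trimmed ends and a stopping level.
Three lemmas then show that this sequence appears at every occurrence, has few ancestors, and can be computed quickly.
The size bound is quoted from earlier work.
The popped sequences of~\cite{I,DK} and the context-insensitive decompositions of~\cite{GKKLS} play the same role.
We replace this whole layer by Definition~\ref{def:inner}, which only counts nodes from the two ends of an interval, and by Lemma~\ref{lem:twin}.
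The exceptional nodes are then few by definition, and finding them takes no parsing.

\item The closest earlier argument is that of Fischer, I and K\"oppl~\cite{FIK}, who show that each level of an edit sensitive parsing tree has few nodes that are not \emph{surrounded} by their context.
The induction in Lemma~\ref{lem:twin} follows their count.
In their trees a surrounded node may still depend on distant text, which calls for a further analysis of fragile and semi-stable nodes.
Our point is that for signature encodings this one induction is enough, for size, queries and updates alike.

\item The algorithmic ideas are known.
Greedy matching of symbols is used in~\cite{NIIBT,I,DK}, and pairs of matching nodes appear in the analysis of~\cite{DK}.
Charging symbols to LZ77 boundaries through their local contexts appears in~\cite{NTT}.
Reparsing only near an edit goes back to~\cite{MSU,ABR}, and our handling of unused signatures is that of~\cite{NIIBT}.

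\item No lemma of~\cite{NIIBT} is assumed.
Besides standard word operations, the only imported result is the integer dictionary that defines $\fA$, and Theorem~\ref{thm:lce} does not use it.
Three construction algorithms follow from Theorem~\ref{thm:update} (Section~\ref{sec:construction}).
The two sorting-based constructions in~\cite[Theorem 3 (1b), (3b)]{NIIBT} are separate results, and we do not reprove them.
\end{itemize}

\section{Preliminaries}

\subsection{Strings}

For an interval $I=[i..j]$ of positions, $T[I]=T[i..j]$ is the corresponding substring of $T$, and $I+\delta=[i+\delta..j+\delta]$.
Two intervals \emph{meet} if they share a position.
A \emph{run} of a sequence is a maximal stretch of equal entries.
We write $k$ consecutive copies of $e$ as the pair $(e,k)$.

The \emph{LZ77 factorization} splits $T$ greedily from left to right into $z$ factors.
Each factor is the longest prefix of the remaining text that occurs in the part already factorized, or a single character if that prefix is empty.

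We work on a word RAM with words of $\Omega(\log M)$ bits, and measure space in words.
Characters are integers of $O(\log M)$ bits.
Logarithms are binary, and inside asymptotic bounds they are taken to be at least $1$.

\subsection{Grammars and dictionaries}

\head{Run-length grammars.}
Our grammars are acyclic and have one production per variable.
Its right-hand side is a character, a pair $(e,k)$, or a sequence of $O(1)$ variables.
The \emph{size} of the grammar is the number of variables.
Each variable is stored as a record with pointers to the variables of its right-hand side and with the length of the string that it derives.

\head{Dictionaries.}
To find a variable from its right-hand side, we use the following structure.

\begin{lemma}[\cite{BF,AT}]\label{lem:dict}
A set of $O(w)$ keys of $O(\log M)$ bits, each with an attached pointer, can be kept in $O(w)$ words so that insertion, deletion and predecessor search take $O(\fA)$ deterministic worst-case time.
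\end{lemma}

\section{Signature encoding}\label{sec:encoding}

The encoding rests on a classical rule for cutting a sequence into short blocks.
A full proof is in the appendix.

\begin{lemma}[Locally consistent parsing~\cite{CV,MSU,ABR}]\label{lem:rule}
For every $W$ there are $\Delta=O(\log^* W)$ and a rule that cuts any nonempty sequence over $[1..W]$ with distinct neighbors into \emph{blocks}, such that:
\begin{itemize}
\item[(P1)] every block has $O(1)$ entries, and at least two unless the sequence has only one;
\item[(P2)] whether the gap between two neighbors is cut depends only on the $\Delta$ entries on either side of the gap, missing entries being read as blanks.
\end{itemize}
The rule can be applied in linear time, given a table of $O(1)$ words that is computed once in $o(\log W)$ time.
\end{lemma}

Fix any such rule for $W=2M$.
A \emph{signature} is an integer in $[1..W]$ that names a character, a run or a block.
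Equal objects get equal signatures and distinct objects get distinct ones; otherwise the choice is arbitrary.

\emph{Level $0$} is $T$ with each character replaced by its signature.
As long as level $t$ has more than one entry, we obtain \emph{level $t+1$} from it in two steps:
\begin{enumerate}
\item replace every run by its signature, after which neighbors are distinct;
\item cut the result by the rule, and replace every block by its signature.
\end{enumerate}
The \emph{signature encoding} $\G$ is the grammar in which each signature produces the object that it names.
Its start symbol is the only entry of the last level $h$.

The encoding of~\cite{NIIBT} is of this form, for a rule with blocks of two to four entries and $\Delta=\log^* W+6$.
There a block is stored as a chain of at most three binary productions, and a final single run is not wrapped in a block.
These conventions change sizes and times by constant factors only, so our proofs apply to that encoding as it stands.

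An entry of level $t$ is a \emph{node} of level $t$.
Its \emph{label} is its signature, and we identify it with the interval of $T$ that it derives.
Nodes are not stored; an algorithm handles a node as a label and a starting position.
The \emph{children} of a node of level $t+1$ are the nodes of level $t$ inside it.
By (P1) they form $O(1)$ runs, and at least two runs unless the node is the root.

Every node above level $0$ has at least two children, so a node of level $t$ has length at least $2^t$.
Hence $h\le\log N$ and there are fewer than $2N$ nodes.
There are no more runs than nodes, so $w<4N\le M$.
In particular, $[1..W]$ has room for two encodings at once.

\section{Compressed LCE data structure}\label{sec:lce}

This section proves Theorem~\ref{thm:lce}.
Throughout the paper, $R=\Delta+3=O(\log^* M)$.

\head{Nodes shared by equal substrings.}

\begin{definition}\label{def:inner}
Let $I$ be an interval of positions.
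Among the nodes of one level that meet $I$, the first $R$ and the last $R$ are \emph{border} nodes of $I$.
The others are \emph{inner} nodes of $I$.
\end{definition}

Inner nodes are contained in $I$.
In the next lemma, $T'$ may be $T$ itself.

\begin{lemma}[Twins]\label{lem:twin}
Let $T$ and $T'$ be encoded with the same rule and one common assignment of signatures, and let $T[I]=T'[I+\delta]$.
Then every inner node $u$ of $I$ has a \emph{twin}: a node of $T'$ with the same level and label that occupies $u+\delta$.
\end{lemma}

\begin{proof}
We use induction on the level, the case of level $0$ being clear.
Let $u$ be an inner node of level $t+1$.
On each side of $u$, at least $R-1$ nodes of its level are contained in $I$, and so are at least $2R-2$ runs of level $t$.

Consider the window formed by the runs inside $u$ and the next $\Delta+1$ runs on each side.
Beyond each end of the window, $I$ still contains at least $2R-2-(\Delta+1)=R$ runs.
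So all nodes of level $t$ in the window are inner, and by induction they have twins.

The twins are consecutive and carry the same labels.
Therefore every run of the window, except possibly the two outermost, is shifted to a run of $T'$ with the same signature.
By (P2), the rule makes the same decisions in $T$ and $T'$ at both ends of $u$ and at every gap inside it.
Thus $u+\delta$ is a block with the same entries as $u$, and it gets the same signature.
\end{proof}

\head{Space requirement.}

\begin{lemma}\label{lem:size}
Every signature encoding of $T$ has size $O(\min(zR\log N,N))$.
\end{lemma}

\begin{proof}
Fix a level and a label on it.
Let $u$ be the leftmost node of that level with that label, and let $I$ be an LZ77 factor that $u$ meets.
If $u$ were an inner node of $I$, the factor would be longer than one character and so would occur earlier.
Then $u$ would have a twin to its left, which is impossible.
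Hence $u$ is a border node of a factor, and each level has at most $2Rz$ distinct labels.

Every run signature is one of the $O(1)$ entries in the production of some label.
This gives $w=O(zR\log N)$, and we already know that $w<4N$.
\end{proof}

\head{LCE queries.}
To answer a query $(i,j)$, we read $T$ from $i$ and from $j$ with two stacks.
A stack holds pairs $(e,k)$, each standing for $k$ consecutive nodes with label $e$.
From top to bottom, these nodes tile the unread suffix.
To \emph{expand} the top node is to remove it and push its children as $O(1)$ pairs, the leftmost on top.

Each stack starts with the root.
While the top node of the first stack begins before $i$, we expand it if it contains $i$.
Otherwise we remove all nodes of the top pair that end before $i$, using one division.
We advance the second stack to $j$ in the same way.

We then set the answer to $0$ and repeat the following while both stacks are nonempty.
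Let $(e,k)$ and $(e',k')$ be the top pairs.
\begin{enumerate}
\item If $e=e'$, remove $\min(k,k')$ nodes from each stack, and add the length removed from one stack to the answer.
\item Otherwise, if both top nodes have length $1$, stop.
\item Otherwise, expand the longer top node, breaking ties arbitrarily.
\end{enumerate}

\begin{lemma}\label{lem:query}
The algorithm returns the correct value $\ell$ in $O(\log N+R\log\ell)$ time.
\end{lemma}

\begin{proof}
The loop removes equal strings from the two stacks, and it stops only at a mismatch or at the end of $T$.
So the answer is correct.
A step that is not an expansion uses up a pair, is followed by an expansion, or ends a phase.
Since an expansion pushes $O(1)$ pairs, it suffices to count expansions.
Advancing to $i$ and $j$ takes at most $2h$ of them.

Let $I=[i..i+\ell-1]$ and $J=[j..j+\ell-1]$, and let $u\subseteq I$ and $u'\subseteq J$ be twins under the shift $j-i$.
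We claim that $u$ is never expanded on the first stack, nor $u'$ on the second.
Suppose otherwise, and by symmetry let $u$ be expanded first.
This happens in the loop, because $u$ does not begin before $i$.
At that moment the top node $v$ of the second stack begins where $u'$ begins and is not longer than $u'$.
So $v$ is $u'$ or a descendant of $u'$.
As $u'$ has not been expanded, $v=u'$.
But then the two labels are equal and nothing is expanded, a contradiction.

By Lemma~\ref{lem:twin}, a node that the loop expands on the first stack is therefore a border node of $I$ or begins at $i+\ell$.
There are at most $2R+1$ such nodes on each level $t$ with $2\le 2^t\le\ell$.
On each higher level there are at most three, since nodes there are longer than $I$.
The second stack is symmetric.
\end{proof}

Lemmas~\ref{lem:size} and~\ref{lem:query} together prove Theorem~\ref{thm:lce}.

\section{Updates}\label{sec:update}

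This section proves Theorem~\ref{thm:update}.
The three operations turn $T$ into
\[
T[1..i-1]\,Y\,T[i..N],\qquad
T[1..i-1]\,T[j..j+y-1]\,T[i..N],\qquad
T[1..j-1]\,T[j+y..N].
\]
In each case the new text $T'$ is a concatenation of at most three \emph{fragments} of $T$ and a possibly empty explicit string $Y$.
We treat the three cases together.
The plan is to run the construction of Section~\ref{sec:encoding} on $T'$, keeping the existing signatures and skipping what Lemma~\ref{lem:twin} already tells us.

We store the productions in the dictionary of Lemma~\ref{lem:dict}, keyed by their right-hand sides.
A second dictionary holds the maximal intervals of signatures in use, and so provides the smallest unused one.
Each signature also counts the references to it from productions and from the start pointer.
All this takes $O(w)$ space and is built in $O(w\fA)$ time.
A signature can then be found, created or deleted in $O(\fA)$ time.

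\begin{proof}[Proof of Theorem~\ref{thm:update}]
\textbf{Step 1: going down in $T$.}
The \emph{fringe} of a fragment $I$ consists of the first $2R$ and the last $2R$ nodes that meet $I$ on each level.
A node above level $0$ that meets $I$ has a child that meets $I$, so the parent of a fringe node is a fringe node.
The children of the fringe nodes of one level form $O(R)$ runs, and a run can be clipped to an interval in constant time.
Starting from the root, we thus list all fringes in $O(R)$ time per level.

\head{Step 2: going up in $T'$.}
Consider the encoding of $T'$ that the construction of Section~\ref{sec:encoding} produces if it keeps all existing signatures and, from left to right, gives each unknown object the smallest unused one.
Lemma~\ref{lem:twin} applies to each fragment and its copy in $T'$.
Call a node of $T'$ \emph{old} if it is the twin, in that copy, of an inner node of a fragment.
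Call it \emph{new} otherwise.

Old nodes and the runs inside them already have signatures, so we only need to list the new nodes.
The fringes tell us which positions the old nodes cover on each level.
On level $0$, the new nodes are the characters of $Y$ and the copies of the border nodes.
From the sorted list of new nodes of level $t$, we obtain that of level $t+1$ as follows, until a single node covers $T'$.
\begin{enumerate}
\item[(a)] For each fragment, merge into the list the twins of those inner nodes of level $t$ whose parents are in its fringe.
They are handled as $O(R)$ pairs $(e,k)$.
\item[(b)] In each maximal contiguous piece of the list, join equal neighbors into runs and replace the runs by their signatures.
Then apply the rule as if the piece were a whole sequence.
\item[(c)] Output, with their signatures, the blocks that meet no old node of level $t+1$.
\end{enumerate}

To see that this is correct, note what the list lacks after~(a).
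It lacks only the nodes of level $t$ below the twins of inner nodes of level $t+1$ that are outside the fringe.
For each fragment these form at most one interval, which we call a \emph{hole}.
A fringe is $R$ nodes wider than the border at each end, so around a hole level $t+1$ of $T'$ has the form
\[
\cdots\ \underbrace{\text{old}\ \cdots\ \text{old}}_{R}\ \
\underbrace{\text{old}\ \cdots\cdots\ \text{old}}_{\text{hole}}\ \
\underbrace{\text{old}\ \cdots\ \text{old}}_{R}\ \cdots .
\]
The ends of a hole are block boundaries, so the runs formed in~(b) are true runs of $T'$.
Every new node of level $t+1$ is separated from every hole by at least $2R>\Delta$ runs.
By (P2), the decisions made in~(b) at its ends and inside it are the true ones, so it is found as a block.
The new nodes tile the positions not covered by old nodes, so (c) outputs exactly the new nodes.

For the running time, let $n_t$ be the number of new nodes of level $t$, and let $m_t$ be the number of pairs added in~(a).
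Then $n_0\le |Y|+6R$ and $m_t=O(R)$, with $m_t=0$ for $t\ge h$.
A new node other than the root takes up at least two runs of the list.
Hence $n_{t+1}\le (n_t+m_t)/2$ below the root, and summing gives
\[
\sum_t n_t\ \le\ 2n_0+2+\sum_t m_t\ =\ O(|Y|+R\log N).
\]
Level $t$ costs $O((n_t+m_t)\fA)$ time, so Step~2 takes $O((|Y|+R\log N)\fA)$ time.

\head{Step 3: removing unused signatures.}
We move the start pointer to the root of $T'$.
Whenever a reference count drops to zero, we delete that signature and decrease the counts of the signatures in its production.
The grammar is acyclic and every signature created in Step~2 is used by $T'$, so exactly the encoding of $T'$ remains.

If a node of $T$ is inner for some fragment, then its label survives, and so do the run signatures in its production.
Any other node is one of the $O(R\log N)$ border nodes or meets no fragment.
Nodes of the last kind exist only in a deletion, where they lie in the deleted substring and number at most $2y$.
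So Step~3 takes $O((y+R\log N)\fA)$ time for a deletion and $O(\fA R\log N)$ time otherwise.

Since $R=O(\log^* M)$, and $Y$ is empty when a substring is copied, the three steps meet the stated bounds.
The result is a signature encoding of $T'$, so Theorem~\ref{thm:lce} holds for it with the new values of $N$ and $z$.
\end{proof}

\section{Construction}\label{sec:construction}

Let $\hat w=\min(z\log N\log^* M,N)$, and evaluate $\fA$ at $\hat w$.

\begin{corollary}[Construction]
A signature encoding of $T$ can be built
\begin{enumerate}
\item from $T$, in $O(N\fA)$ time and $O(\hat w)$ working space;
\item from the LZ77 factorization, in $O(z\fA\log N\log^* M)$ time and $O(\hat w)$ working space;
\item from a grammar in Chomsky normal form of size $n$ that generates only $T$, in $O(n\fA\log N\log^* M)$ time and $O(n+\hat w)$ working space.
\end{enumerate}
\end{corollary}

\begin{proof}
We start from the empty text and append to it by Theorem~\ref{thm:update}.
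For (1), append $T$ in chunks of $B=\lceil R\log N\rceil$ characters.
The first chunk involves no fragment and costs $O(\min(B,N)\fA)$ time, and each later one costs $O(B\fA)$.
For (2), append each factor as a character or as a copy.
For (3), traverse the derivation tree from left to right, as in~\cite{Ryt}.
At a variable seen before, append a copy of its first occurrence instead of descending, and at a character, append it.
This makes $O(n)$ updates and needs $O(n)$ extra words.

Every intermediate text is a prefix of $T$ and so has at most $z$ factors.
Its encoding has size $O(\hat w)$ by Lemma~\ref{lem:size}.
The lists of one update take $O(\min(B,N))=O(\hat w)$ words.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:rule}}

We use the deterministic coin tossing of Cole and Vishkin~\cite{CV} and then cut at local minima, much as in~\cite{CM,KS}.
The table lookup is due to Alstrup et al.~\cite{ABR}.

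\begin{proof}
Let $x_1,\dots,x_n$ be the sequence.
One \emph{round} replaces, for all $q$ at once, the value $x_q$ by $2b+(\text{bit $b$ of }x_q)$.
Here $b$ is the lowest bit position in which $x_q$ and $x_{q-1}$ differ, and $b=0$ for $q=1$.
Neighbors stay distinct: if $x_{q-1}$ and $x_q$ got the same value, they would have the same $b$ and agree in bit $b$, against the choice of $b$ for $x_q$.
A round turns values of $\beta$ bits into values below $2\beta$.
So after $r=O(\log^* W)$ rounds, where we take $r\ge2$, all values lie in $[0..5]$.

Cut before position $q$ if $3\le q\le n-1$ and the final value at $q$ is smaller than both of its neighbors.
Two such positions are never adjacent, so for $n\ge2$ every block has at least two entries.
Within a block, position $1$ aside, the values first rise and then fall, so a block has at most $12$ entries.
This is (P1).
The decision before $q$ depends only on the original entries $x_{q-r-1},\dots,x_{q+1}$, blanks included.
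This is (P2) with $\Delta=r+1$.

A round takes linear time, as the lowest differing bit of two words is found in constant time~\cite{FW}.
We carry out only two rounds, after which each value has $O(\log\log\log W)$ bits.
The decision at a gap is a function of the $O(\Delta)$ values and blanks around it, which take $o(\log\log W)$ bits in all.
The table of this function has $(\log W)^{o(1)}$ one-bit entries, so it fits in $O(1)$ words and is computed in $o(\log W)$ time.
Sliding a packed window along the sequence gives each decision in constant time.
\end{proof}

\end{document}
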